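# Best constants in Khintchine's inequality for unitary matrices

Claude

*Autonomous unpublished manuscript*

**Contents.** 0 Introduction and main results · 1 Unitary integrals and their recursion relations · 2 Schur concavity · 3 Sums of traces and the Toeplitz lattice · 4 Exponents below 4 · 5 Appendix 1: Proof of Lemma 3.3 · 6 Appendix 2: An elementary inequality

In 1966, Figà-Talamanca and Rider [FR] showed that Khintchine's inequality survives when the random signs are replaced by independent Haar unitary matrices of arbitrary sizes. For signs and for Steinhaus variables, the best $L^p$ constant with $p\ge2$ is the Gaussian one. In this paper we find the best constant for unitary matrices, for every real $p\ge4$. It is attained by a single trace on $U(\lceil p/2\rceil)$, and it is strictly larger than the Gaussian constant unless $p$ is an even integer. The proof rests on recursion relations for unitary integrals, obtained from the invariance of Haar measure.

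## 0 Introduction and main results

Let $U_j\in U(n_j)$ be finitely many independent Haar matrices, and let $A_j$ be complex $n_j\times n_j$ matrices. With $\|A\|$ the Hilbert–Schmidt norm, consider
$$Y=\sum_j\operatorname{Tr}(A_jU_j),\qquad \mathbb E|Y|^2=\sum_j\|A_j\|^2/n_j. \tag{0.1}$$
This is the value at a point of a random Fourier series on a compact group. Let $B_p$ be the least constant such that
$$\|Y\|_p\le B_p\|Y\|_2 \tag{0.2}$$
for all such sums, whatever the sizes $n_j$.

The finiteness of $B_p$ is due to Helgason [He] for $p=4$ and to [FR] in general. Comparison with Gaussian matrices determines $B_p$ up to a constant factor; see Marcus–Pisier [MP] and Tropp [T]. When all $n_j=1$, the best constant is $\Gamma(1+p/2)^{1/p}$. This counterpart of Haagerup's theorem [Ha] is due to Peškir [P] for even $p$, and to König–Kwapień [KK] and Baernstein–Culverhouse [BC] for all $p\ge2$. For a single matrix, Defant and Mastyło [DM] recently gave two-sided bounds for even moments, which become sharp as the size tends to infinity. To our knowledge, $B_p$ itself had not been determined.

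**The best constant:**

**Theorem 0.1.** *For every real $p\ge4$,*
$$B_p=\Big(\int_{U(N)}|\operatorname{Tr}U|^p\,dU\Big)^{1/p},\qquad N=\lceil p/2\rceil .$$
*This equals $\Gamma(1+p/2)^{1/p}$ when $p$ is an even integer, and is strictly larger otherwise. For sums in which every $A_j$ is a scalar matrix, the same statements hold for all $p>2$.*

**A single matrix:** The extremal problem can also be solved in each fixed size.

**Theorem 0.2.** *For $n\ge1$ and real $p=2q\ge4$, the integral $\int_{U(n)}|\operatorname{Tr}AU|^p\,dU$ is a Schur-concave function of the eigenvalues of $A^*A$. In particular,*
$$\frac{\Gamma(q+1)\Gamma(n)}{\Gamma(q+n)}\,\|A\|^p\le\int_{U(n)}|\operatorname{Tr}AU|^p\,dU\le\frac{\|A\|^p}{n^{q}}\int_{U(n)}|\operatorname{Tr}U|^p\,dU,$$
*with equality on the left for $A$ of rank one, and on the right for scalar $A$.*

By Gessel [G] and Rains [R], $\int_{U(n)}|\operatorname{Tr}U|^{2k}dU$ is the number $u_n(k)$ of permutations of $k$ letters with no increasing subsequence longer than $n$. This gives the first statement below. The second follows from Theorem 0.1 by expanding the exponential.

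**Corollary 0.3.** *For all $n,k\ge1$ and all sums (0.1), one has the sharp bounds*
$$\int_{U(n)}|\operatorname{Tr}AU|^{2k}dU\le u_n(k)\Big(\frac{\|A\|^2}{n}\Big)^k,\qquad \mathbb E\,e^{2\operatorname{Re}Y}\le e^{\mathbb E|Y|^2}.$$

*Remark:* We do not determine $B_p$ for general $A_j$ when $2<p<4$. Section 4 shows that the positivity behind Theorem 0.2 fails in part of that range.

The use of Schur concavity for Khintchine inequalities goes back to Eaton [E]; see also [BC]. The comparison of moments through integrals of characteristic functions follows [Ha].

## 1 Unitary integrals and their recursion relations

### 1.1 Integrals with a minor inserted

Set $\varphi(z)=\sum_k z^k/k!^2$, so that $\varphi(-x)=J_0(2\sqrt x)$. For a partition $\lambda$, let $f_\lambda=\dim\lambda/|\lambda|!$ and $(c)_\lambda=\prod_{(i,j)\in\lambda}(c+j-i)$. Then $s_\lambda(1^c)=f_\lambda(c)_\lambda$. For a matrix $X$ of size at most $c$, define
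$$F_c(X)=\sum_{\ell(\lambda)\le c}\frac{f_\lambda\, s_\lambda(X)}{(c)_\lambda}.$$
We have $e^{\operatorname{Tr}X}=\sum f_\lambda s_\lambda(X)$ and $f_{\lambda+1^k}=s_\lambda(1^k)/(k!\,(k+1)_\lambda)$. Schur orthogonality then gives the standard character expansions [Ba]
$$\int_{U(k)}e^{2\operatorname{Re}\operatorname{Tr}MV}dV=F_k(MM^*),\qquad \int_{U(k)}\det V\,e^{2\operatorname{Re}\operatorname{Tr}MV}dV=\frac{\overline{\det M}}{k!}F_{k+1}(MM^*). \tag{1.1}$$
Let $T$ be the $k\times k$ corner of a Haar matrix in $U(c)$. Apply the first formula to $M\oplus0$ and average over the phases of the columns of $T$. This yields
$$F_c(MM^*)=\mathbb E\prod_j\varphi\big(|(MT)_{jj}|^2\big). \tag{1.2}$$
We also use
$$\int_{U(k)}s_\lambda(XVMV^*)\,dV=s_\lambda(X)s_\lambda(M)/s_\lambda(1^k). \tag{1.3}$$

In Sections 1 and 2, $U$ is Haar in $U(n)$, and
$$A=\operatorname{diag}(\sigma_1,\dots,\sigma_n)\ge0,\qquad x_j=\sigma_j^2,\qquad Y=\operatorname{Tr}AU,\qquad w=e^{Y+\bar Y}.$$
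For $S\subset\{1,\dots,n\}$, write $k=|S|$, $m=n-k$ and $\sigma_S=\prod_{j\in S}\sigma_j$. Let $\Delta_S$ be the principal minor of $U$ on $S$, and define $I_S$ and $H_S$ by
$$I_S=\mathbb E[\Delta_Sw]=\sigma_SH_S(x).$$
Thus $H_\emptyset=F_n(x)=:F(x)$. Put $\partial_j=\partial/\partial x_j$.

**Lemma 1.1.** *(i) There is a positive measure $\pi_S$ on $[0,1]^n$ with $H_S(x)=\int\prod_j\varphi(x_j\rho_j)\,d\pi_S(\rho)$.*

*(ii) The ratio $\partial_lH_S(0)/H_S(0)$ equals $\frac1{n+1}$ for $l\in S$, and $\frac{m+1}{m(n+1)}$ for $l\notin S$.*

*(iii) Let $n\ge3$. Put $b=2$ if $m\le3$, and $b=\frac{m-1}{m-2}$ if $m\ge4$. If $u$ is a partial derivative of $H_S$ of order at most two, then*
$$\partial_lu(0)\le\frac{u(0)}{n-1}\quad(l\in S),\qquad \partial_lu(0)\le\frac{b\,u(0)}{n-1}\quad(l\notin S).$$

*Proof:* Let $X=\operatorname{diag}(x)$, and let $Q$ be the block of $U$ with rows in $S$ and columns in $S^c$. Multiply the columns in $S$ on the right by a Haar element of $U(k)$, and the rows in $S^c$ on the left by a Haar element of $U(m)$. By (1.1),
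$$H_S=\frac1{k!}\,\mathbb E\Big[\det(1-QQ^*)\,F_{k+1}\big(X_S(1-QQ^*)\big)\,F_m\big(X_{S^c}(1-Q^*Q)\big)\Big].$$
Together with (1.2), this proves (i).

The $k\times m$ corner of a Haar matrix in $U(c)$, $c\ge k+m$, has density proportional to $\det(1-QQ^*)^{c-k-m}$ on the contractions. So the weight $\det(1-QQ^*)$ turns $Q$ into a corner of $U(n+1)$.

Repeat the averaging in $U(n+1)$, with $x_{n+1}=0$ and the index $n+1$ adjoined to both sets. This expresses $F_{n+1}(x)$ by the same formula as $H_S/H_S(0)$, with $F_{m+1}$ in place of $F_m$. By (1.3), $H_S/H_S(0)$ is therefore obtained by expanding $F_{n+1}(x)$ in the functions $s_\kappa(x_{S^c})$ and multiplying each term by $(m+1)_\kappa/(m)_\kappa$.

Schur–Weyl duality restates this as
$$\frac{\partial_{i_1}\cdots\partial_{i_d}H_S(0)}{H_S(0)}=\langle e,\Omega_d\Theta_Oe\rangle,\qquad e=e_{i_1}\otimes\cdots\otimes e_{i_d},\quad O=\{a:i_a\notin S\}.$$
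Here $\Omega_d$ is the central element of $\mathbb C[\mathfrak S_d]$ with eigenvalues $1/(n+1)_\lambda$. The element $\Theta_O$ is central in $\mathbb C[\mathfrak S_O]$, with eigenvalue $(m+1)_\kappa/(m)_\kappa$ when $\ell(\kappa)\le m$ and $0$ otherwise. The case $d=1$ is (ii).

For $d\le3$, every box has content at least $-2$. In a diagram with at most $m$ rows, the content is also at least $1-m$. The branching rule thus gives
$$\Omega_d\le\Omega_{d-1}/(n-1),\qquad \Theta_O\le b\,\Theta_{O\setminus d}\quad\text{if }d\in O.$$
All these elements are positive semidefinite. Moreover $\Omega_d$ commutes with all of them, and $\Omega_{d-1}$ commutes with $\Theta_{O\setminus d}$. Applying the second inequality and then the first proves (iii). ∎

### 1.2 Recursion relations

The relations below are Schwinger–Dyson equations of the kind used for $F$ by Brézin and Gross [BG]. Inserting minors makes them first order, with nonnegative coefficients. Let $\mathcal D=\sum x_j\partial_j$ and $c_k=k(n-k+1)$.

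**Proposition 1.2.** *For every $S$,*
$$(\mathcal D+c_k)H_S=\sum_{j\in S}H_{S\setminus j}+\sum_{j\notin S}x_jH_{S\cup j}, \tag{1.4}$$
$$H_S=\partial_jH_{S\setminus j}+\sum_{l\in S\setminus j}\frac{H_{S\setminus j}-H_{S\setminus l}}{x_j-x_l}\qquad(j\in S). \tag{1.5}$$
*In particular, $H_S(0)=(n-k)!/n!$ and $H_j=\partial_jF$.*

*Proof:* Let $L_{ij}$ be the complex vector field generating $U\mapsto e^{tE_{ij}}U$. Haar invariance gives $\mathbb E[L_{ij}u]=0$ for smooth $u$, and
$$L_{ij}w=(\sigma_iU_{ji}-\sigma_j\bar U_{ij})w.$$
Summing over $i=j$ gives $\mathbb E[\Delta_S(k+Y-\bar Y)w]=0$. Scaling $A$ gives $\mathbb E[\Delta_S(Y+\bar Y)w]=\sigma_S(k+2\mathcal D)H_S$. Hence
$$\mathbb E[\Delta_SYw]=\sigma_S\mathcal DH_S.$$

Let $C$ be the adjugate of the $S\times S$ block of $U$, and put $M_{ij}=\sum_{l\in S}U_{il}C_{lj}$ for $j\in S$. Expanding bordered determinants, we get
$$\Delta_SY=\sum_{i\notin S}\sigma_i\Delta_{S\cup i}+\sum_{i=1}^n\sum_{j\in S}M_{ij}\sigma_iU_{ji}.$$
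For $i\notin S$, $M_{ij}$ is the minor $\Delta_S$ with row $j$ replaced by row $i$, so $L_{ij}M_{ij}=\Delta_S$. For $i\in S$, $M_{ij}=\delta_{ij}\Delta_S$. Therefore $\sum_{i,j}L_{ij}M_{ij}=c_k\Delta_S$. Unitarity gives $\sum_iM_{ij}\bar U_{ij}=\Delta_{S\setminus j}$. So $\sum_{i,j}\mathbb E[L_{ij}(M_{ij}w)]=0$ reads
$$\sum_{i,j}\mathbb E[M_{ij}\sigma_iU_{ji}w]=\sum_{j\in S}\sigma_jI_{S\setminus j}-c_kI_S,$$
and (1.4) follows.

For (1.5), expand $\Delta_S=\sum_{l\in S}U_{jl}C_{lj}$. The field $L_{jj}$ gives $\mathbb E[(U_{jj}-\bar U_{jj})\Delta_{S\setminus j}w]=0$. The term $l=j$ thus contributes $\frac12\partial I_{S\setminus j}/\partial\sigma_j=\sigma_S\partial_jH_{S\setminus j}$.

For $l\ne j$, put $a=\mathbb E[U_{jl}C_{lj}w]$ and $a'=\mathbb E[\bar U_{lj}C_{lj}w]$. Apply to $C_{lj}w$ the generators of left and of right multiplication by $e^{tE_{lj}}$. The results are
$$\sigma_la-\sigma_ja'=I_{S\setminus l},\qquad \sigma_ja-\sigma_la'=I_{S\setminus j}.$$
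Hence $(x_j-x_l)a=\sigma_S(H_{S\setminus j}-H_{S\setminus l})$. ∎

For $S\supset\{1,2\}$, define the entire function
$$G_S=\frac{H_{S\setminus1}-H_{S\setminus2}}{x_1-x_2}.$$
Subtracting the relations (1.4) for $S\setminus1$ and $S\setminus2$ gives
$$(\mathcal D+1+c_{k-1})G_S=R_S+\sum_{l\in S\setminus\{1,2\}}G_{S\setminus l},\qquad R_S:=H_S+\sum_{j\notin S}x_jG_{S\cup j}. \tag{1.6}$$

## 2 Schur concavity

### 2.1 Mixtures and their coefficients

Call $u(s)$ a *mixture* if $u(s)=\int\varphi(sz)\,d\nu(z)$ for a positive measure $\nu$ on $[0,\infty)$ with a finite exponential moment. Its *mass* is $u(0)$ and its *mean* is $u'(0)/u(0)$. Also $\int z^2d\nu=2u''(0)$.

For a rotation-invariant complex random variable $W$, put
$$\Phi_W(s)=\mathbb E\,\varphi(s|W|^2)=\mathbb E\,e^{2\sqrt s\operatorname{Re}W}.$$
This is multiplicative over independent sums, and equals $e^s$ for the standard complex Gaussian $g$. So products of mixtures are mixtures. So are derivatives, since $\varphi'(s)=\int_0^1\varphi(ts)\,dt$. By Lemma 1.1(i), $H_S$ and all its partial derivatives are mixtures along every ray $s\mapsto sx$, $x\ge0$.

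Let $u$ be entire, with $u$ and $u'$ decaying exponentially on the negative axis. Define
$$[u]_r=-\frac{\sin\pi r}{\pi}\int_0^\infty u(-t)\,t^{-r-1}dt\qquad(r<0),$$
and continue it to an entire function of $r$. Then
$$[su]_r=[u]_{r-1},\qquad [su']_r=r[u]_r,\qquad [u(\tau s)]_r=\tau^r[u]_r,\qquad [u]_{-1}=0.$$
If $u$ is $e^{\varepsilon s}$ times a mixture, with $\varepsilon>0$, then its measure $\nu$ has a bounded density, and
$$[u]_r=\frac1{\Gamma(r+1)^2}\int z^rd\nu(z)\qquad(r>-1). \tag{2.1}$$
For $-\frac14<r<0$ this follows from the absolutely convergent integral
$$\int_0^\infty\varphi(-tz)\,t^{-r-1}dt=z^r\,\Gamma(-r)/\Gamma(r+1). \tag{2.2}$$
The general case follows by analytic continuation.

We need one more family of mixtures. For $i\ne j$, put $P_{ij}=2\partial_i\partial_jF-H_{ij}$.

**Lemma 2.1.** *Let all $x_j>0$. The following functions of $s$ are mixtures: $P_{12}(sx)$, $(\partial_lP_{12})(sx)$ for $l\ge3$, and $\sum_{i=1}^2x_i(\partial_iP_{12})(sx)$.*

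*Proof:* Let $Z$ be the upper left $2\times2$ block of $U$, and $A'=\operatorname{diag}(\sigma_1,\sigma_2)$. Then $\sigma_1\sigma_2P_{12}=\mathbb E[\operatorname{per}(Z)w]$. Averaging over $U(2)\times U(1)^{n-2}$ on the right gives
$$P_{12}=\mathbb E\Big[p_Z(x_1,x_2)\prod_{j\ge3}\varphi(x_j|U_{jj}|^2)\Big],\qquad p_Z=\frac1{\sigma_1\sigma_2}\int_{U(2)}\operatorname{per}(ZV)\,e^{2\operatorname{Re}\operatorname{Tr}A'ZV}dV.$$
It suffices to show that $p_Z(sx_1,sx_2)$ is a mixture.

Let $\varrho=\operatorname{Sym}^2$, in its orthonormal weight basis, so that the permanent is its middle entry. Take a singular value decomposition $A'Z=V_1\Sigma V_2$, with $\Sigma^2=\operatorname{diag}(\xi_1,\xi_2)$.

For Haar $V\in U(2)$, the variable $t=|V_{11}|^2=|V_{22}|^2$ is uniform on $[0,1]$. Independently of it, the phases $\omega_1,\omega_2$ of the diagonal entries are independent and uniform, and $\operatorname{per}V=(2t-1)\omega_1\omega_2$. Using also invariance under diagonal conjugation, we get
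$$\int\varrho(V)e^{2\operatorname{Re}\operatorname{Tr}\Sigma V}dV=\varrho(\Sigma)\operatorname{diag}(w_1,w_2,w_3),$$
where
$$w_1=\int_0^1t^2\varphi''(t\xi_1)\varphi(t\xi_2)\,dt,\qquad w_2=\int_0^1t(2t-1)\varphi'(t\xi_1)\varphi'(t\xi_2)\,dt,$$
and $w_3$ is $w_1$ with $\xi_1,\xi_2$ exchanged. Consequently
$$p_Z=\sum_{a=1}^3\frac{|\varrho(V_1)_{2a}|^2\,\varrho(\Sigma^2)_{aa}}{x_1x_2}\,w_a(\xi).$$
The coefficients are nonnegative and unchanged under $x\mapsto sx$, while $\xi\mapsto s\xi$. Clearly $w_1(s\xi)$ and $w_3(s\xi)$ are mixtures.

For $w_2$, put $\chi(s)=\varphi'(s\xi_1)\varphi'(s\xi_2)$ and $\tilde\chi=(s\chi)'$. Comparing Taylor coefficients gives
$$w_2(s\xi)=\int_0^1t(1-t)\,\tilde\chi(ts)\,dt.$$
If $\theta$ is uniform on the unit sphere of $\mathbb R^4$, then $\mathbb E\,e^{2\langle a,\theta\rangle}=\varphi'(|a|^2)$. So $\chi(s)=\mathbb E\,\varphi'(s\zeta)$ with $\zeta=|\sqrt{\xi_1}\theta_1+\sqrt{\xi_2}\theta_2|^2$, for independent copies $\theta_1,\theta_2$. Since $(z\varphi')'=\varphi$, the function $\tilde\chi(s)=\mathbb E\,\varphi(s\zeta)$ is a mixture. ∎

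### 2.2 Positivity

Call $W$ *admissible* if $W=W_0+\varepsilon g$, where $\varepsilon>0$ and $W_0$ is bounded, rotation-invariant and independent of $g$, and if
$$\mathbb E|W|^4\le2v^2,\qquad v:=\mathbb E|W|^2.$$
Writing $\Phi=\Phi_W$, this says $\Phi'(0)=v$ and $\Phi''(0)\le v^2$. For a function $u$ of $x$, set
$$\langle u\rangle_r=[u(sx)\Phi(s)]_r.$$
The Gaussian factor justifies the exchanges of $[\cdot]_r$ with integrals and derivatives made below.

**Proposition 2.2.** *For all real $r\ge0$, all $x\ge0$ and all admissible $W$, we have $\langle G_{12}\rangle_r\ge0$.*

*Proof:* By continuity we may assume that all $x_j>0$. Let $\mathcal P(r)$ be the statement that $\langle G_S\rangle_r\ge0$ for all $S\supset\{1,2\}$, all $x$ and all admissible $W$.

• **Step 1: from $r-1$ to $r$.** Equation (1.6) is solved by
$$G_S(x)=\int_0^1\tau^{c_{k-1}}\Big(R_S+\sum_lG_{S\setminus l}\Big)(\tau x)\,d\tau.$$
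Admissibility is invariant under scaling. So, by induction on $|S|$, $\mathcal P(r)$ holds as soon as
$$\langle R_S\rangle_r=\langle H_S\rangle_r+\sum_{j\notin S}x_j\langle G_{S\cup j}\rangle_{r-1}\ge0\quad\text{for all }S,x,W. \tag{2.3}$$
In particular, $\mathcal P(r-1)$ implies $\mathcal P(r)$ for $r\ge0$. As $\mathcal P(-1)$ is trivial, $\mathcal P(r)$ holds for all integers $r\ge0$. It remains to prove (2.3) for $1<r<2$, and the proposition for $0<r<1$.

• **Step 2: $r=1+\alpha$ with $0<\alpha<1$.** We may assume $m\ge1$, so that $n\ge m+2$. By Lemma 1.1(ii), the mixture $H_S(sx)\Phi(s)$ has mean
$$\mu=v+\frac1{n+1}\sum_{l\in S}x_l+\frac{m+1}{m(n+1)}\sum_{l\notin S}x_l.$$
Write the last term as $t\mu$, with $0\le t\le1$. Put
$$K=\frac{2b\,m(n+1)}{(m+1)(n-1)}\le\frac{2b\,m(m+3)}{(m+1)^2}\le\frac92. \tag{2.4}$$

Fix $j\notin S$. Define $y(\tau)$ from $x$ by changing three coordinates:
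$$y_1=x_j,\qquad y_j=x_2+\tau(x_1-x_2),\qquad y_2=x_1+x_2-y_j.$$
By permutation symmetry, $H_{S\cup j\setminus1}(x)=H_S(y(1))$ and $H_{S\cup j\setminus2}(x)=H_S(y(0))$. Hence
$$G_{S\cup j}(x)=\int_0^1(\partial_jH_S)(y(\tau))\,d\tau-\int_0^1(\partial_2H_S)(y(\tau))\,d\tau=:G^+(x)-G^-(x).$$
Let $M_a^\pm$ be the $a$-th moment of the measure of the mixture $G^\pm(sx)\Phi(s)$. Then $M_0^-=H_S(0)/(n+1)$, and $\mathcal P(1)$ gives $M_1^-\le M_1^+$.

Put $\Lambda=b\sum_lx_l/(n-1)$ and $u(s)=G^+(sx)$. Lemma 1.1(iii) gives $u'(0)\le\Lambda u(0)$ and $u''(0)\le\Lambda u'(0)$. With $\Phi''(0)\le v^2$, it follows that $(u\Phi)''(0)\le(\Lambda+v)(u\Phi)'(0)$. That is,
$$M_2^+\le z_0M_1^+,\qquad z_0:=2(\Lambda+v)\le K(2-t)\mu.$$
The last inequality is checked separately on the three terms of $\mu$.

Hölder's inequality now gives
$$M_\alpha^+\ge z_0^{\alpha-1}M_1^+,\qquad M_\alpha^-\le(M_0^-)^{1-\alpha}(M_1^+)^\alpha.$$
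Minimizing the difference over the value of $M_1^+$, we find
$$M_\alpha^+-M_\alpha^-\ge-(1-\alpha)\,\alpha^{\alpha/(1-\alpha)}\,z_0^\alpha M_0^-.$$

Multiply by $x_j$ and sum over $j\notin S$. We have $\sum_{j\notin S}x_jM_0^-=\frac m{m+1}t\mu H_S(0)$ and $t(2-t)^\alpha\le1$. Bounding $\langle H_S\rangle_{1+\alpha}$ below by Jensen's inequality, we obtain
$$\langle R_S\rangle_{1+\alpha}\ge\frac{H_S(0)\mu^{1+\alpha}}{\Gamma(2+\alpha)^2}\Big(1-\frac m{m+1}K^\alpha f(\alpha)\Big),\qquad f(\alpha)=(1+\alpha)^2(1-\alpha)\alpha^{\alpha/(1-\alpha)}.$$

Appendix 2 shows that $e^\alpha f(\alpha)\le1$ and $(9/2)^\alpha f(\alpha)\le4/3$. The second bound settles $m\le3$. For $m\ge4$, (2.4) bounds $Km/(m+1)$ by $2.688$ when $m=4$, and by $2.5$ when $m\ge5$. Thus $\frac m{m+1}K^\alpha\le e^\alpha$, and the first bound applies. This proves (2.3).

• **Step 3: $0<r<1$.** For $n=2$, (2.3) is immediate, so let $n\ge3$. Abbreviate $H=H_{12}$, $G=G_{12}$, $P=P_{12}$, $h=\langle H\rangle_r$ and $\gamma=\langle G\rangle_r$. By (1.5), $2G=H-P$.

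Write (1.5) for $S=\{1,2,j\}$ and each of its three elements. Adding the first two equations and subtracting the third gives
$$\begin{aligned}2G_{12j}&=H_{12j}+\partial_jH-\partial_1H_{2j}-\partial_2H_{1j}\\&=H_{12j}-\partial_j(H+2P)+\partial_1P_{2j}+\partial_2P_{1j}.\end{aligned} \tag{2.5}$$
The last two terms are mixtures along rays, by Lemma 2.1. For $u=H$ or $P$, put
$$u^\flat=\sum_{i=1}^2x_i\langle\partial_iu\rangle_{r-1}+[u(sx)\Phi'(s)]_{r-1}.$$
Both terms on the right are nonnegative. The rule $[su']_r=r[u]_r$ gives
$$\sum_{j\ge3}x_j\langle\partial_ju\rangle_{r-1}=r\langle u\rangle_r-u^\flat,\qquad \langle2\mathcal DG\rangle_r\le2r\gamma+P^\flat.$$
Insert (2.5) into (1.6), which here reads $(\mathcal D+n+1)G=H+\sum_{j\ge3}x_jG_{12j}$. Since $\langle H+2P\rangle_r=3h-4\gamma$, we get
$$2(n+1-r)\gamma\ge(2-3r)h+\mathcal T,\qquad \mathcal T:=H^\flat+\sum_{j\ge3}x_j\langle H_{12j}\rangle_{r-1}.$$

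The number $\mathcal T$ is $[\cdot]_{r-1}$ of the sum of the mixtures $x_i(\partial_iH)\Phi$ for $i=1,2$, $H\Phi'$, and $x_jH_{12j}\Phi$ for $j\ge3$. Let $\mu$ be the mean of $H\Phi$. As $H_{12j}(0)=H(0)/(n-2)$, Lemma 1.1(ii) shows that the total mass is at least $H(0)\mu$. Each of these mixtures has mean at most $9\mu/4$:

- for $(\partial_iH)\Phi$, by Lemma 1.1(iii) and (2.4);
- for $H\Phi'$, by $\Phi''(0)\le v^2$;
- for $H_{12j}\Phi$, by Lemma 1.1(ii).

Jensen's inequality, applied to the convex function $z^{r-1}$ and then to the concave function $z^r$, gives
$$\mathcal T\ge\frac{H(0)\mu\,(9\mu/4)^{r-1}}{\Gamma(r)^2}\ge r^2e^{r-1}h\ge r^3h.$$
Therefore $2(n+1-r)\gamma\ge(1-r)^2(2+r)h\ge0$. ∎

### 2.3 Proof of Theorem 0.2

Let $n\ge2$ and $q\ge2$, and let $W$ be admissible and independent of $U$. By (2.1),
$$\mathbb E|Y+W|^{2q}=\Gamma(q+1)^2\langle F\rangle_q.$$
Since $\partial_1F-\partial_2F=-(x_1-x_2)G_{12}$, Proposition 2.2 gives
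$$(x_1-x_2)(\partial_1-\partial_2)\langle F\rangle_q=-(x_1-x_2)^2\langle G_{12}\rangle_{q-2}\le0.$$
By the Schur–Ostrowski criterion,
$$x\longmapsto\mathbb E|\operatorname{Tr}AU+W|^{2q}\quad\text{is Schur-concave.} \tag{2.6}$$
Take $W=\varepsilon g$ and let $\varepsilon\to0$. The lower bound in the theorem is the value at rank one, where $|U_{11}|^2$ has the law $\mathrm{Beta}(1,n-1)$. ∎

## 3 Sums of traces and the Toeplitz lattice

### 3.1 Changing the size

Let $D_n(s)=\Phi_{\operatorname{Tr}U}(s)=\sum_{\ell(\lambda)\le n}f_\lambda^2s^{|\lambda|}$ for $U\in U(n)$, with $D_0=1$. Note that $D_n(s)=e^s+O(s^{n+1})$.

**Lemma 3.1.** *The function $(D_n(s)-D_{n-1}(s))/s^n$ is a mixture.*

*Proof:* Let $T$ be the $n\times n$ corner of a Haar matrix in $U(n+1)$. By (1.3), $\mathbb E\,s_\lambda(TT^*)=s_\lambda(1^n)^2/s_\lambda(1^{n+1})$. Hence
$$\frac{D_n-D_{n-1}}{s^n}=\sum_{\ell(\lambda)\le n}f_{\lambda+1^n}^2s^{|\lambda|}=\frac1{n!^2}\,\mathbb E\,F_{n+1}(sTT^*).$$
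This is a mixture by (1.2). ∎

From now on $x\ge0$ is a scalar and $d_n(x)=D_n(-x)$, so that $|d_n|\le1$. We recall two facts.

First, $e^{-s}D_n(s)$ is the hard edge gap probability of $(0,4s)$, with parameter $n$, for unitary ensembles [BF]. By [TW], it equals $\det(1-V^2)$, where $V$ has kernel $\sqrt s\,J_n(2\sqrt{suv})$ on $L^2(0,1)$. Continuing to $s=-x$ gives
$$e^xd_n(x)=\det\big(1+(-1)^nT_n^2\big),\qquad T_n(u,v)=x^{(n+1)/2}\sum_{l\ge0}\frac{x^l(uv)^{l+n/2}}{l!\,(l+n)!}. \tag{3.1}$$
The operator $T_n$ is positive semidefinite.

Second, set
$$I_n=D_n(t^2),\qquad I_n^+=\int_{U(n)}\det U\,e^{t\operatorname{Tr}(U+U^*)}dU,\qquad \xi_n=(-1)^nI_n^+/I_n.$$
The Toeplitz lattice relations of Adler and van Moerbeke [AvM, §§1.1, 4.1] state that
$$1-\xi_n^2=\frac{I_{n-1}I_{n+1}}{I_n^2},\qquad \frac d{dt}\log\frac{I_{n+1}}{I_n}=-2\xi_n\xi_{n+1},\qquad n\xi_n+t(1-\xi_n^2)(\xi_{n+1}+\xi_{n-1})=0. \tag{3.2}$$
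The last is the discrete Painlevé II equation; see also Borodin [Bo].

**Lemma 3.2.** *For even $n$, the function $d_n$ is nonincreasing, and*
$$e^{-x}\le d_{n+2}\le d_n,\qquad d_{n+1}^2\le d_nd_{n+2}.$$
*In particular, $|d_l|\le d_n$ for all $l\ge n$.*

*Proof:* The lower bound follows from (3.1). By (1.1), $(I_n^+)^2=s^nC_n(s)^2$, where $s=t^2$ and $C_n$ is a real entire function. So (3.2) yields the identities of entire functions
$$D_n^2-D_{n-1}D_{n+1}=s^nC_n^2,\qquad D_{n-1}D_{n+1}'-D_{n+1}D_{n-1}'=ns^{n-1}C_n^2.$$
Take $n$ odd and $s=-x$. The first gives $d_n^2\le d_{n-1}d_{n+1}$. The second shows that $d_{n+1}/d_{n-1}$ is nonincreasing. This ratio starts at $1$, and $d_0=1$, so the lemma follows. ∎

The next lemma is proved in Appendix 1.

**Lemma 3.3.** *Let $N\ge3$ be odd and $N-1<q<N$. Put $\delta_n=e^{-x}-d_n$ and $d\omega=(N+1)!^2x^{-q-1}dx$ on $(0,\infty)$. With $\delta_N^-=\max(-\delta_N,0)$, define*
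$$\Xi=\int\delta_N\,d\omega,\qquad \eta_0=\int\delta_N^-\,d\omega,\qquad \eta_1=\int x\,\delta_N^-\,d\omega.$$
*Then $\Xi>0$ and $\eta_1+2\eta_0\le(q-1)\Xi$. Moreover $\int|\delta_n|\,d\omega\le\Xi$ for all $n>N$.*

### 3.2 Proof of main Theorem

*Proof of Theorem 0.1:* Let $p=2q$ and $N=\lceil q\rceil$, and normalize (0.1) so that $\mathbb E|Y|^2=1$. We must show that $\mathbb E|Y|^p\le\int_{U(N)}|\operatorname{Tr}U|^pdU$.

By Theorem 0.2, each summand $Y_j$ satisfies $\mathbb E|Y_j|^4\le2(\mathbb E|Y_j|^2)^2$. This property passes to sums of independent rotation-invariant variables. For $q\ge2$ we may therefore apply (2.6) to each summand in turn, with $W$ the sum of the others plus $\varepsilon g$, and let $\varepsilon\to0$. This reduces the problem to
$$Y=\sum_j\sqrt{s_j}\operatorname{Tr}U_j,\qquad s_1\ge s_2\ge\dots>0,\qquad \sum s_j=1.$$
From here on we need only $q>1$.

Suppose $n_j=n-1$ with $n\le N$. Then $q-n>-1$. Lemma 3.1 and (2.1), again with a small Gaussian added and then removed, show that raising $n_j$ to $n$ does not decrease $\mathbb E|Y|^{2q}$. So we may assume that all $n_j\ge N$.

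Now $\Phi_Y(s)=e^s+O(s^{N+1})$. If $q=N$, then $\mathbb E|Y|^{2q}=N!$ and we are done. Otherwise, continue (2.2) to $r=q$ by subtracting a Taylor polynomial. This gives
$$\mathbb E|Y|^{2q}-\Gamma(q+1)=\frac{\Gamma(q+1)}{\Gamma(-q)}\int_0^\infty\Big(\prod_jd_{n_j}(s_jx)-e^{-x}\Big)\frac{dx}{x^{q+1}}, \tag{3.3}$$
where $\Gamma(-q)$ has sign $(-1)^N$.

• **Case 1: $N$ even.** By Lemma 3.2 and telescoping,
$$\prod_jd_{n_j}(s_jx)-e^{-x}\le\prod_jd_N(s_jx)-\prod_je^{-s_jx}\le\sum_j\big(d_N(s_jx)-e^{-s_jx}\big).$$
So the integral in (3.3) is at most $\sum s_j^q$ times its value for a single trace on $U(N)$. That value is strictly positive, and $\sum s_j^q\le1$.

• **Case 2: $N$ odd.** We must show that the $\omega$-integral of
$$e^{-x}-\prod_jd_{n_j}(s_jx)=\sum_j\delta_{n_j}(s_jx)\prod_{l<j}d_{n_l}(s_lx)\prod_{l>j}e^{-s_lx}$$
is at most $\Xi$. By Lemma 3.3, the term $j\ge2$ contributes at most $s_j^q(\Xi+2\eta_0)$. With $a=(1-s_1)/s_1$, the first term contributes
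$$s_1^q\int\delta_{n_1}e^{-ax}d\omega\le s_1^q(\Xi+a\eta_1).$$
For $n_1>N$ this follows from the lemma. For $n_1=N$ it follows from $\delta_Ne^{-ax}\le\delta_N+ax\,\delta_N^-$.

Since $\sum_{j\ge2}s_j^q\le s_1^{q-1}(1-s_1)$, the total is at most
$$s_1^{q-1}\big(s_1\Xi+(1-s_1)(\Xi+2\eta_0+\eta_1)\big)\le s_1^{q-1}\big(s_1+q(1-s_1)\big)\,\Xi\le\Xi.$$

In both cases (3.3) is strictly positive for a single trace on $U(N)$. This gives the strict comparison with the Gaussian constant. ∎

## 4 Exponents below 4

For $p=3$ and scalar coefficients, Theorem 0.1 gives the sharp bound
$$\mathbb E|Y|^3\le\frac{64}{15\pi}\,\|Y\|_2^3.$$
The constant is $1.358\ldots$, while the Gaussian value is $1.329\ldots$.

For general coefficients, the only step that needs $p\ge4$ is Proposition 2.2, and it does not extend to all $p>2$. For $n=3$, equations (1.4) and (1.6) give
$$G_{12}(0,0,s)=\tfrac13\big(\varphi''-2\varphi'''-\varphi''''\big)(s).$$
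So at $x=(0,0,1)$, with $W=\varepsilon g$ and $\varepsilon\to0$,
$$\langle G_{12}\rangle_r\longrightarrow\frac{r^2+5r+3}{3\,\Gamma(r+1)\Gamma(r+5)},\qquad r=\frac p2-2.$$
This is negative for $2<p<\sqrt{13}-1$. We expect that the trace on $U(2)$ is nevertheless extremal in (0.2) for all $2<p<4$, but we have no proof.

## 5 Appendix 1: Proof of Lemma 3.3

Let $\lambda_1\ge\lambda_2\ge\dots\ge0$ be the eigenvalues of $T_n$. The term $l=0$ of (3.1), and the inequality $(l+n)!\,(n+2l+1)\ge(n+1)!\,(n+3)^l$, give
$$\lambda_1\ge\frac{x^{(n+1)/2}}{(n+1)!},\qquad \sum_i\lambda_i\le a_n(x):=\frac{x^{(n+1)/2}}{(n+1)!}\,e^{x/(n+3)}.$$
Note that $a_{n+1}\le a_n\sqrt x/(n+2)$. The elementary symmetric functions of the $\lambda_i^2$ satisfy $e_k\le a_n^{2k}/k!^2$, and $1+\lambda^2\le e^\lambda$ for $\lambda\ge0$. Hence
$$|e^xd_n-1|\le\varphi(a_n^2)-1,\qquad |d_n|\le e^{a_n-x}. \tag{5.1}$$
Put $z=N+1-q\in(1,2)$.

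**Sizes $n>N$.** Define $X'$ by $a_{N+1}(X')=1$, so that $1\le X'\le(N+2)^2$. Recall that $\varphi(1)<2.28$.

For $x\le X'$ we have $a_n\le a_{N+1}\le1$, so (5.1) gives $|\delta_n|\le1.28\,e^{-x}a_{N+1}^2$. For $x\ge X'$, Lemma 3.2 gives $|\delta_n|\le d_{N+1}(X')+e^{-X'}\le3.28\,e^{-X'}$.

Using $N\ge3$, $q\ge2$ and $(N+2)!^2=X'^{N+2}e^{2X'/(N+4)}$, we obtain
$$\int|\delta_n|\,d\omega\le\frac{1.28}{25}\int_0^\infty x^ze^{-5x/7}dx+\frac{3.28}{50}\sup_{x>0}x^3e^{-5x/7}<0.53. \tag{5.2}$$

**The size $N$.** In each case below we choose $X$ such that
$$\delta_N(x)\ge e^{-x}\min\big(1,\;x^{N+1}/(N+1)!^2\big)\qquad(x\le X). \tag{5.3}$$
By (3.1), this inequality holds wherever $\lambda_2\le1$, and in particular wherever $a_N\le2$. It also holds wherever $d_N\le0$.

Given (5.3), $\delta_N^-$ vanishes on $[0,X]$. Beyond $X$ it is at most $|d_N|$, and Lemma 3.2 with (5.1) gives
$$|d_N(x)|\le\exp\big(\tfrac12a_{N-1}(X)+\tfrac12a_{N+1}(X)-X\big)\qquad(x\ge X). \tag{5.4}$$
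When bounding $\eta_0$ and $\eta_1$ we may replace $q$ by $N-1$.

• **$N=3$.** Take $X=49/4$ and put $y=2\sqrt x$. The Toeplitz determinant $d_n=\det(J_{i-j}(y))_{i,j=1}^n$ gives
$$d_2=J_0^2+J_1^2,\qquad d_3=\frac{4J_1}y\Big(d_2-\frac{J_0J_1}y\Big).$$
There is no zero of $d_3$ with $y\le1$, since $a_3<1$ there. For $y\ge1$ the bracket is positive. So the first zero of $d_3$ is the first positive zero of $J_1$.

Before that zero, all $\lambda_i<1$ by continuity. After it, $d_3\le0$ until the next zero $7.01\ldots$ of $J_1$. This proves (5.3).

For $y\ge7$ we have $d_2\le J_0(7)^2+J_1(7)^2<0.0901$. Therefore
$$|d_3|\le\tfrac{15}7\,d_2^{3/2}x^{-1/2}\le0.058\,x^{-1/2}.$$
This gives $\eta_1\le0.52$ and $\eta_0\le0.03$.

• **$N=5$.** Take $X=8$. Then $a_5(8)<2$, $a_4(8)<4.731$ and $a_6(8)<0.7$, so (5.4) gives $|d_5|\le0.0051$. Hence
$$\eta_1\le\frac{720^2\cdot0.0051}{3\cdot8^3}<1.73,\qquad \eta_0\le\frac{720^2\cdot0.0051}{4\cdot8^4}<0.17.$$

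• **$N\ge7$.** Define $X$ by $a_N(X)=2$. Since $a_N(12)\le a_7(12)<2$, we have $X\ge12$. The bounds $(k/e)^k\le k!\le(k/2)^k$, valid for $k\ge6$, give
$$0.3(N+1)\le\sqrt X\le0.5(N+1).$$
Thus $a_{N+1}(X)\le1$ and $a_{N-1}(X)\le\frac{20}3e^{1/4}$, and (5.4) gives $|d_N|\le120\,e^{-X}$. Also $(N+1)!^2\le\frac14X^{N+1}e^{X/5}$. Therefore
$$\eta_1\le6X^3e^{-4X/5}\le0.71,\qquad \eta_0\le\eta_1/12\le0.06.$$

**Conclusion.** Let $X_0=4$ for $N=3$, and $X_0=8$ for $N\ge5$. On $[0,X_0]$ the minimum in (5.3) is its second argument. Since $\Gamma(z)>0.885$,
$$\Xi+\eta_0\ge\int_0^{X_0}x^{z-1}e^{-x}dx\ge0.885-(X_0+1)e^{-X_0}.$$
We have obtained the following bounds.

| $N$ | $\Xi\ge$ | $\eta_1+2\eta_0\le$ | $(q-1)\Xi\ge$ |
|---|---|---|---|
| $3$ | $0.76$ | $0.58$ | $0.76$ |
| $5$ | $0.71$ | $2.07$ | $2.13$ |
| $\ge7$ | $0.82$ | $0.83$ | $4.10$ |

Together with (5.2), they prove Lemma 3.3. ∎

## 6 Appendix 2: An elementary inequality

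Let $f(\alpha)=(1+\alpha)^2(1-\alpha)\alpha^{\alpha/(1-\alpha)}$ for $0<\alpha<1$. We show that
$$e^\alpha f(\alpha)\le1,\qquad (9/2)^\alpha f(\alpha)\le4/3.$$

The function $-\log\alpha-(1-\alpha)^2(2+\alpha)$ tends to $+\infty$ at $0$ and vanishes at $1$. Its critical points solve $3\alpha^3-3\alpha+1=0$. Its only interior local minimum is at $\alpha=0.394\ldots$, where its value is $0.052\ldots$. So it is nonnegative, which means that
$$\alpha^{\alpha/(1-\alpha)}\le e^{-2\alpha+\alpha^2+\alpha^3}.$$
Multiplying by $(1+\alpha)^2(1-\alpha)\le e^{\alpha-\alpha^2-\alpha^3}$ gives the first inequality.

For $\alpha\le\frac12$, the second inequality follows from the first, because $(9/(2e))^{1/2}<4/3$. For $\alpha\ge\frac12$ we have $\alpha^{\alpha/(1-\alpha)}\le\frac12$. The log-concave function $(9/2)^\alpha(1+\alpha)^2(1-\alpha)$ has its maximum at $\alpha=0.63\ldots$, where its value is $2.53\ldots<8/3$. ∎
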